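\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{a4}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[Energy measurements on a vector bundle]{A short proof of uniqueness for a hyperbolic system on a vector bundle with energy measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
A short proof, using only the energies of pairs of sources, is given for the theorem of Krupchyk and Lassas that waves generated by unknown sources determine, through their energies, a real vector bundle, its Riemannian structure, and the elliptic operator governing the waves.
\end{abstract}

\section{Introduction and statement of result}

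Throughout, $M$ is a closed smooth manifold of dimension $n\ge 2$, and $d\mu$ is a fixed smooth positive density on it. Consider a smooth real vector bundle $V$ over $M$ with a Riemannian structure, and a second-order elliptic differential operator $A$ on its sections. We require $A$ to be formally self-adjoint in $L^2(M,V)$ and positive, meaning that for some $c>0$,
\[
(Au,u)\ge c\|u\|^2,\quad u\in C^\infty(M,V).
\]

A source is a function $F\in L^1(\R,L^2(M,V))$ which vanishes for large negative times. It generates the wave $u^F\in C^1(\R,L^2(M,V))\cap C^0(\R,H^1(M,V))$, defined by
\begin{equation}
\label{eq_wave}
(\p_t^2+A)u^F=F,\qquad u^F(t)=0\quad\text{for large negative } t.
\end{equation}
The quantity that one measures is the energy
\[
E_A(F;t)=\frac12\|\p_tu^F(t)\|^2+\frac12(Au^F(t),u^F(t)),
\]
where the last bracket is the pairing of $H^{-1}$ with $H^1$. Time shifts are written as $(\tau_TF)(t)=F(t+T)$.

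The available sources are described as follows. Fix a basis $\{U_p\}_{p\ge1}$ for the topology of $M$, with $U_1=M$, and a basis $\{I_q\}_{q\ge 1}$ for the topology of $\R$ made of bounded open intervals. For every $p$ and $q$, let
\[
\mathcal{F}_{V;U_p,I_q}=\{F^{p,q}_m: m=1,2,\dots\}
\]
be an enumerated family of sources, subject to the conditions below.
\begin{itemize}
\item[(S1)] For $p\ge 2$, the family lies in $C^0(\overline{I_q},L^2(U_p,V))$ and is dense in $L^2(I_q,L^2(U_p,V))$. Its elements are extended by zero to $M\times\R$.
\item[(S2)] For $p=1$, the family is a dense subset of $C_0^\infty(\overline{I_q},C^\infty(M,V))$, the space of smooth sources with time support in $\overline{I_q}$.
\end{itemize}
The observer knows the labels $(p,q,m)$ but not the sources themselves. The data are the energy functions
\[
\mathcal{E}^{(N)}_{V,A}:\Big((p_k,q_k,m_k)_{k=1}^N,\,(T_k)_{k=1}^N;\,t\Big)\mapsto
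E_A\Big(\sum_{k=1}^N\tau_{T_k}F^{p_k,q_k}_{m_k};t\Big),\quad N=1,2,\dots.
\]
They are defined for rational $T_1,\dots,T_N\ge 0$ and rational $t\ge 0$, provided that no two of the $N$ shifted sources have overlapping time supports.

By an isometry of two bundles we mean a smooth bundle isomorphism over the identity of $M$ which preserves the inner products of the fibers. Our aim is to give a short proof of the following result of Krupchyk and Lassas \cite[Theorem 1.1]{KrLa}.

\begin{thm}
\label{thm_main}
For $j=1,2$, let $V_j$ be a smooth real vector bundle over $M$ with a Riemannian structure, and let $A_j$ be a positive, formally self-adjoint, elliptic differential operator of second order on its sections. Let $\mathcal{F}_{V_j;U_p,I_q}$, $p,q\ge 1$, be families of sources satisfying \emph{(S1)} and \emph{(S2)}. Suppose that they can be enumerated so that
\begin{equation}
\label{eq_data}
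\mathcal{E}^{(N)}_{V_1,A_1}=\mathcal{E}^{(N)}_{V_2,A_2},\quad N=1,2,\dots.
\end{equation}
Then $A_2=\Phi A_1\Phi^{-1}$ for some isometry $\Phi:V_1\to V_2$.
\end{thm}

\textbf{Remark.} The proof uses \eqref{eq_data} only for $N=2$, and only for the families attached to one interval $I_q\subset(0,\infty)$, which may be chosen at will. It also shows that $\Phi$ takes each source in these families to the source with the same label.

The only earlier proof known to us is the one in \cite{KrLa}, which is a reconstruction procedure. It uses control arguments to simulate negatives, linear combinations and time derivatives of sources, and completes the sources to a scale of spaces of generalized sources. It then selects sequences of sources tending to delta sections, and obtains from them local frames, the fiber metric, a cocycle, and finally $A$.

None of these constructions is needed here. The energy of two sources is a trigonometric series in the delay between them, and its coefficients are inner products of vectors in the eigenspaces of $A$. Equal Gram matrices give a unitary map which intertwines $A_1$ and $A_2$. One differentiation in $t$ shows that this map takes sources to sources. It therefore preserves supports, and so it acts fiber by fiber. Unlike \cite{KrLa}, we make essential use of long delays, which are part of the data \eqref{eq_data}.

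Let us indicate the origin of the ingredients. The closest precedent for the first step is due to Katchalov, Kurylev, Lassas and Mandache \cite[Section 3]{KKLM}, see also \cite{KKL}. They recover boundary spectral data by expanding the energy flux of known boundary sources as a function of a delay. The mean value formula for the coefficients is Bohr's \cite{Bohr}, and the passage from equal Gram matrices to a unitary map is standard. Deriving a geometric equivalence from an intertwining operator that respects supports is the method of Arendt \cite{Arendt} and of Arendt and ter Elst \cite{AtE}. In particular, our argument that smooth sections are preserved is that of \cite[Lemma 2.1]{AtE}. Two ideas are retained from \cite{KrLa}: differentiating in the time of observation isolates the value of a source at one instant, and $L^2$ norms over small sets determine the fiber metric. For the recovery of vector bundles from boundary measurements with known sources, we refer to \cite{KuLa, KOP}.

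Section \ref{sec_prelim} contains three elementary lemmas, and Section \ref{sec_proof} deduces Theorem \ref{thm_main} from them. No result of the works just mentioned is used. We rely only on the basic theory of self-adjoint elliptic operators, recalled in Subsection \ref{sec_hyp}.

\section{Preliminaries}
\label{sec_prelim}

\subsection{A fact on real vector bundles}

We regard $L^2(U_p,V)$ as the closed subspace of the real Hilbert space $L^2(M,V)$ consisting of the sections that vanish outside $U_p$. The next lemma is a smooth version of the classical fact that an operator commuting with all multiplications acts pointwise.

\begin{lem}
\label{lem_bundle}
Let $\Psi:L^2(M,V_1)\to L^2(M,V_2)$ be a linear norm-preserving bijection. Assume that it maps $C^\infty(M,V_1)$ onto $C^\infty(M,V_2)$, and $L^2(U_p,V_1)$ onto $L^2(U_p,V_2)$ for every $p$. Then there is an isometry $\Phi:V_1\to V_2$ such that
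\begin{equation}
\label{eq_Phi}
\Phi(f(x))=(\Psi f)(x),\quad f\in C^\infty(M,V_1),\quad x\in M.
\end{equation}
\end{lem}

\begin{proof}
The orthogonal projection onto $L^2(U_p,V_j)$ is multiplication by the characteristic function $\chi_{U_p}$. Hence $\chi_{U_p}\Psi f=\Psi(\chi_{U_p}f)$, and taking norms gives
\[
\int_{U_p}\big(|\Psi f|^2-|f|^2\big)\,d\mu=0,\quad p=1,2,\dots.
\]
For smooth $f$ the integrand is continuous. If it were nonzero at a point, it would have a strict sign on some $U_p$ containing that point. Thus
\begin{equation}
\label{eq_pointwise}
|(\Psi f)(x)|=|f(x)|,\quad f\in C^\infty(M,V_1),\quad x\in M.
\end{equation}
Applied to a difference of two sections, this shows that $(\Psi f)(x)$ depends only on $f(x)$. Every vector in $V_j$ is a value of a smooth section, so \eqref{eq_Phi} defines a fiberwise linear map $\Phi$ of $V_1$ onto $V_2$. By \eqref{eq_pointwise}, it preserves inner products.

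Given $x_0\in M$, choose $f_1,\dots,f_d\in C^\infty(M,V_1)$ forming an orthonormal frame near $x_0$. Then $\Psi f_1,\dots,\Psi f_d$ form a smooth orthonormal frame of $V_2$ near $x_0$. In these frames $\Phi$ is the identity matrix, so $\Phi$ and $\Phi^{-1}$ are smooth.
\end{proof}

\subsection{Two facts on hyperbolic systems}
\label{sec_hyp}

Let $\mathcal{H}$ be the complexification of $L^2(M,V)$, with the inner product linear in the first argument. We use the following standard facts, see \cite{LM, Shubin}. With domain $H^2$, the operator $A$ is self-adjoint in $\mathcal{H}$, satisfies $A\ge c$, and has compact resolvent. The operator $B=A^{1/2}$ has domain $H^1$, takes real sections to real sections, and satisfies $(Au,u)=\|Bu\|^2$ there. Finally, $\bigcap_{k\ge1}\mathcal{D}(A^k)$ is the space of smooth sections.

For $\omega>0$, let $\Pi_\omega$ be the orthogonal projection onto $\ker(A-\omega^2)$, so that $\Pi_\omega=0$ unless $\omega^2$ is an eigenvalue. The spaces $\Ran\Pi_\omega$ are finite dimensional, their orthogonal sum is $\mathcal{H}$, and $B=\omega$ on $\Ran\Pi_\omega$. For a source $F$, we put
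\[
W_tF=\int_{-\infty}^te^{-isB}F(s)\,ds\in\mathcal{H}.
\]
This is continuous in $t$, and a change of variables gives
\begin{equation}
\label{eq_shift}
W_t\tau_TF=e^{iTB}W_{t+T}F.
\end{equation}

\begin{lem}
\label{lem_energy}
For every source $F$ and every $t\in\R$, we have $2E_A(F;t)=\|W_tF\|^2$.
\end{lem}

\begin{proof}
Let $z=\p_tu^F+iBu^F$. Since $\p_tu^F$ and $Bu^F$ are real, $\|z(t)\|^2=2E_A(F;t)$. For $\varphi\in\Ran\Pi_\omega$, it follows from \eqref{eq_wave} that $\p_t(z,\varphi)=i\omega(z,\varphi)+(F,\varphi)$, and that $(z,\varphi)$ vanishes for large negative $t$. Solving these scalar equations, we obtain Duhamel's formula $z(t)=e^{itB}W_tF$. As $e^{itB}$ is unitary, the lemma follows.
\end{proof}

\begin{lem}
\label{lem_span}
Let $I=(a,b)$ be a bounded nonempty interval, and let $\mathcal{F}$ be dense in $L^2(I,L^2(M,V))$. Then for every $\omega>0$, the vectors $\Pi_\omega W_bF$, $F\in\mathcal{F}$, span $\Ran\Pi_\omega$ over $\C$.
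\end{lem}

\begin{proof}
If $\varphi\in\Ran\Pi_\omega$ is orthogonal to all these vectors, then
\[
0=(W_bF,\varphi)=\int_I(F(s),e^{i\omega s}\varphi)\,ds,\quad F\in\mathcal{F}.
\]
Since the sources are real and dense, the real and imaginary parts of $e^{i\omega s}\varphi$ vanish on $I$. Hence $\varphi=0$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
\label{sec_proof}

Fix a nonempty basis interval $I=I_q=(a,b)$ contained in $(0,\infty)$. The space in (S2) embeds continuously and densely in $L^2(I,L^2(M,V_j))$. So for every $p$, including $p=1$, the family $\mathcal{F}_{V_j;U_p,I}$ lies in $C^0(\overline I,L^2(U_p,V_j))$ and is dense in $L^2(I,L^2(U_p,V_j))$.

We call $(G_1,G_2)$ a \emph{$p$-pair} if the sources $G_j\in\mathcal{F}_{V_j;U_p,I}$, $j=1,2$, carry the same label. The objects of Subsection \ref{sec_hyp} associated with $A_j$ are denoted by $\mathcal{H}_j$, $B_j$, $\Pi^j_\omega$ and $W^j_t$.

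\subsection{Information contained in $\mathcal{E}^{(2)}_{V,A}$}

\begin{lem}
\label{lem_coeff}
For every $1$-pair $(F_1,F_2)$ and every $p$-pair $(G_1,G_2)$, $p\ge 1$,
\begin{equation}
\label{eq_coeff}
(\Pi^1_\omega W^1_bF_1,W^1_tG_1)=(\Pi^2_\omega W^2_bF_2,W^2_tG_2),\quad \omega>0,\quad t\ge 0.
\end{equation}
\end{lem}

\begin{proof}
Let $T>b$ and $t\ge0$. Then $W^j_{t+T}F_j=W^j_bF_j$, so Lemma \ref{lem_energy} and \eqref{eq_shift} give
\begin{equation}
\label{eq_two}
2E_{A_j}(\tau_TF_j+G_j;t)=\|e^{iTB_j}W^j_bF_j+W^j_tG_j\|^2.
\end{equation}
The source $\tau_TF_j$ is supported in negative times, and $G_j$ in $[a,b]\subset[0,\infty)$, so their time supports are disjoint. By \eqref{eq_data} with $N=2$, the quantity \eqref{eq_two} is independent of $j$ for rational $T$ and $t$. By continuity, the same holds for all real $T>b$ and $t\ge0$.

Fix $t$, and set $c_j(\omega)=(\Pi^j_\omega W^j_bF_j,W^j_tG_j)$. The right-hand side of \eqref{eq_two} equals
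\[
h_j(T)=\|W^j_bF_j\|^2+\|W^j_tG_j\|^2+\sum_{\omega>0}\Big(c_j(\omega)e^{i\omega T}+\overline{c_j(\omega)}e^{-i\omega T}\Big),
\]
where $\sum_\omega|c_j(\omega)|\le\|W^j_bF_j\|\,\|W^j_tG_j\|$ by the Cauchy--Schwarz inequality. The series converges uniformly in $T$ and may be averaged term by term. The mean of $e^{i\nu T}$ over $[b,b+R]$ tends to zero as $R\to\infty$ when $\nu\neq0$, and hence
\[
c_j(\omega)=\lim_{R\to\infty}\frac1R\int_b^{b+R}h_j(T)e^{-i\omega T}\,dT,\quad \omega>0.
\]
Since $h_1=h_2$ on $(b,\infty)$, we get $c_1=c_2$.
\end{proof}

\subsection{Determination of the operator and of the sources up to a unitary map}

\begin{lem}
\label{lem_unitary}
There is a unitary map $\Psi:\mathcal{H}_1\to\mathcal{H}_2$ such that $A_2=\Psi A_1\Psi^{-1}$, with equality of domains, and such that for every $p$-pair $(G_1,G_2)$, $p\ge 1$,
\begin{equation}
\label{eq_sources}
\Psi G_1(t)=G_2(t),\quad t\in I.
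\end{equation}
\end{lem}

\begin{proof}
Fix $\omega>0$. By Lemma \ref{lem_span}, the family $\Pi^j_\omega W^j_bF_j$, indexed by the $1$-pairs $(F_1,F_2)$, spans $\Ran\Pi^j_\omega$. Identity \eqref{eq_coeff} with $p=1$ and $t=b$ says that the families for $j=1$ and $j=2$ have the same Gram matrix. Corresponding linear combinations therefore have the same norm, and the rule
\[
\Psi\,\Pi^1_\omega W^1_bF_1=\Pi^2_\omega W^2_bF_2
\]
extends to a well-defined unitary map of $\Ran\Pi^1_\omega$ onto $\Ran\Pi^2_\omega$. The orthogonal sum of these maps over $\omega$ is a unitary map $\Psi:\mathcal{H}_1\to\mathcal{H}_2$ with $\Psi\Pi^1_\omega=\Pi^2_\omega\Psi$ for all $\omega$. By the spectral theorem, $A_2=\Psi A_1\Psi^{-1}$ and $\Psi e^{-isB_1}=e^{-isB_2}\Psi$.

Now let $(G_1,G_2)$ be a $p$-pair and let $t\in I$. Using the unitarity of $\Psi$ and then \eqref{eq_coeff}, we find that
\[
(\Pi^2_\omega W^2_bF_2,\Psi W^1_tG_1)=(\Pi^1_\omega W^1_bF_1,W^1_tG_1)=(\Pi^2_\omega W^2_bF_2,W^2_tG_2)
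\]
for every $1$-pair $(F_1,F_2)$ and every $\omega>0$. The vectors $\Pi^2_\omega W^2_bF_2$ span a dense subspace of $\mathcal{H}_2$, so $\Psi W^1_tG_1=W^2_tG_2$. In other words,
\[
\int_a^te^{-isB_2}\big(\Psi G_1(s)-G_2(s)\big)\,ds=0,\quad t\in I.
\]
The integrand is continuous, and differentiation in $t$ gives \eqref{eq_sources}.
\end{proof}

\subsection{Determination of the vector bundle and of its Riemannian structure}

It remains to check that Lemma \ref{lem_bundle} applies to $\Psi$. The values $G(t)$, where $G\in\mathcal{F}_{V_j;U_p,I}$ and $t\in I$, span over $\R$ a dense subspace of $L^2(U_p,V_j)$. Indeed, if $f\in L^2(U_p,V_j)$ is orthogonal to all of them, then the constant function $t\mapsto f$ is orthogonal to a dense subset of $L^2(I,L^2(U_p,V_j))$, and so $f=0$. Since $\Psi$ preserves norms, \eqref{eq_sources} now yields
\[
\Psi\big(L^2(U_p,V_1)\big)=L^2(U_p,V_2),\quad p=1,2,\dots.
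\]
The case $p=1$ shows that $\Psi$ restricts to a norm-preserving bijection between the real spaces $L^2(M,V_1)$ and $L^2(M,V_2)$. Moreover, $\Psi$ maps $\bigcap_k\mathcal{D}(A_1^k)$ onto $\bigcap_k\mathcal{D}(A_2^k)$, and hence $C^\infty(M,V_1)$ onto $C^\infty(M,V_2)$.

By Lemma \ref{lem_bundle}, $\Psi$ acts on smooth sections as an isometry $\Phi:V_1\to V_2$, and by density it does so on all of $L^2(M,V_1)$. Consequently,
\[
A_2=\Psi A_1\Psi^{-1}=\Phi A_1\Phi^{-1}.
\]
This proves Theorem \ref{thm_main}, and \eqref{eq_sources} gives the assertion about the sources made in the remark following it. \qed

\end{document}
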